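\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\sw}{{\mathsf w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sc Order-sharp operator estimates for thin periodic elastic shells of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional linearised elasticity in a shell of thickness $h$ whose measurable moduli oscillate with a period at most of order $h.$ The smooth mid-surface has arbitrary shape, and its edge may be clamped, free, or partly clamped. We prove that a homogenised Koiter operator approximates the elasticity operator in the norm-resolvent sense, under all energy scalings at once. If each component of the edge is smooth and either clamped or free, the error at the energy $\mu>0$ is $O(h^{1/2}(1+\mu)^{1/4}),$ which is sharp for $\mu\ge1.$ For Lipschitz edges with mixed conditions we obtain a positive power of the same quantity. It follows that the two-dimensional model gives every eigenvalue of size $o(h^{-2}),$ however small, with a small relative error. We also obtain estimates for the equilibrium problem and for wave propagation.
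\end{abstract}

\section{Introduction}

This paper is concerned with the behaviour, as $h\to0,$ of the solutions to
\begin{equation}
\mu^{-1}(\sym\nabla)^*\bigl(A^h\sym\nabla U\bigr)+U=F
\label{general_eq}
\end{equation}
in the layer of thickness $h$ around a surface $S\subset\R^3.$ The tensor $A^h$ describes a composite material, and $\mu>0$ selects the part of the spectrum under observation. We look for an equation on $S$ whose solutions approximate $U$ uniformly with respect to both the load $F$ and the parameter $\mu.$

\subsection{Operator estimates for thin structures}

Error bounds that are uniform in the load give access to spectra and to time evolution. In periodic homogenisation they go back to Birman and Suslina \cite{BS}, see also \cite{ZhP}, \cite{Griso06}, \cite{Suslina}. Cherednichenko and Vel\v{c}i\'{c} \cite{CV} established such bounds for an infinite flat plate whose period is comparable to its thickness. For $\mu=h^\gamma,$ $\gamma\ge-2,$ they approximate the transverse displacement to order $h^{(\gamma+2)/4}$ and the in-plane displacement to order $h^{(\gamma+2)/2}.$ They name boundaries, evolution problems and shells among the directions for further work. Infinite rods were subsequently treated in \cite{CVZ}. Both papers rest on the Floquet transform, which is not available on a general surface.

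\subsection{Shells and Koiter's model}

Curvature brings a more serious difficulty than the loss of translation invariance. The spectrum of a plate has two distinguished scales, whereas that of a shell depends on its global geometry and on the way it is held. The lowest eigenvalue is of order one for a clamped elliptic shell, of order $h$ for a clamped cylinder, and of order $h^2$ when inextensional displacements exist, see \cite{BL}, \cite{CDFY1}, \cite{CDFY2}. For ``sensitive'' shells \cite{LSP}, such as elliptic shells with a free edge, the limit equations are ill posed. No description of the limit is available for a general surface whose curvature changes sign.

For this reason the theory of shells works with Koiter's model \cite{Koiter}, \cite{Ciarlet}, which keeps both the membrane and the bending energy and thus still depends on $h.$ The basic question is whether this one model is accurate for every shape, every load and every vibration mode. Since the sizes of the solutions and eigenvalues are unknown, accuracy has to be measured by the {\it relative} error. We answer the question in the affirmative, with a rate, for homogeneous as well as periodic materials.

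\subsection{Comparison with earlier results on shells}

Ciarlet and Lods \cite{CL} justified Koiter's model by showing that, for a fixed load and particular classes of shells, it has the same limit as the three-dimensional problem. Lods and Mardare obtained error estimates \cite{LM00} and then a relative strain estimate that requires no geometric assumption \cite{LM02}. These concern shells clamped along the whole edge, and \cite{LM02} assumes additional regularity of the load. Koiter \cite{Koiter} had bounded the error heuristically in terms of a ``wavelength'' of the two-dimensional solution. Dauge and Faou \cite{DF} proved an estimate of this kind for clamped shells of any shape and showed it to be sharp for plates and elliptic shells. Their estimate is {\it a posteriori}, in that the wavelengths have to be found separately for each geometry and load. The papers \cite{LM02} and \cite{DF}, which deal with homogeneous materials, are the closest predecessors of Theorem \ref{thm_static} below.

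Less is known about spectra. For plates, see \cite{DDFR}. For axisymmetric shells, the works \cite{CDFY1}, \cite{CDFY2} construct three-dimensional quasimodes from Koiter's model and verify numerically that these correspond to the first eigenvalue. We are not aware of an earlier norm-resolvent estimate, or of a comparison of all eigenvalues, for shells of general shape, even when the material is homogeneous and isotropic.

The effective tensor we use is the plate tensor of Caillerie \cite{Caillerie}, evaluated in each tangent plane. Its use for shells is not new, see \cite{CSP}, \cite{LT}; for a qualitative result in the non-linear setting see \cite{HV}. Energy estimates for bounded periodic plates have been studied in \cite{Panasenko} and, in two dimensions, in \cite{ELLL}.

\subsection{Structure of the paper}

The results are stated in Section \ref{formulation}, and the ideas behind them are explained in Section \ref{strategy}. Section \ref{aux} contains Korn inequalities and a decomposition of three-dimensional displacements. In Section \ref{apriori} we prove regularity estimates for the two-dimensional problem. These are used in Section \ref{asymptotics} for the equilibrium problem, from which the resolvent, spectral and evolution estimates are deduced in Section \ref{resolvent}. Section \ref{isotropic} deals with isotropic shells and with sharpness.

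\subsection{Notation}

--- We write $I=(-1/2,1/2),$ $\T^2=\R^2/{\mathbb Z}^2,$ $Q=\T^2\times I,$ and ${\mathbb I}$ for the identity matrix. Greek indices take the values $1,2;$

--- $E(U)=\sym\nabla U.$ A rigid motion is a map $R(X)=R(0)+\Omega X$ of $\R^3$ with $\Omega^\top=-\Omega;$

--- On a surface with unit normal $n,$ the symbol $\nabla$ denotes the tangential gradient, so $(\nabla u)n=0.$ We set $\Pi={\mathbb I}-n\otimes n$ and $b=\nabla n.$ Geodesic balls are denoted by $B(x,r);$

--- For a subset $D$ of the surface, $D^h=\{x+hs\,n(x):\ x\in D,\ s\in I\}.$ Functions on $D^h$ are regarded as functions of $(x,s);$

--- $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(S)$ or $L^2(S^h),$ the latter being taken with respect to the Lebesgue measure {\it divided by $h.$} The norm over $D$ or $D^h$ is denoted by $\|\cdot\|_D;$

--- $d(x)$ is the geodesic distance to $\partial S$ (infinite if $\partial S=\emptyset$), and $S_r=\{x\in S:\ d(x)<r\};$

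--- Positive constants $C,$ $c,$ $h_0$ depend only on the geometry and on the bounds assumed for the material. Throughout, $0<h\le h_0.$

\section{Problem formulation and main results}
\label{formulation}

Let $\widetilde S\subset\R^3$ be a smooth embedded surface with a unit normal field $n.$ Let $S$ be a connected, relatively compact open subset of $\widetilde S$ whose boundary is Lipschitz or empty. The clamped part $\Gamma\subset\partial S$ is a finite, possibly empty, union of closed arcs of positive length. We call the edge {\it regular} if $\partial S$ is smooth and $\Gamma$ is a union of its components. This includes closed surfaces. Nothing is assumed about the curvature of $S.$

Let $A(x,y,s),$ $x\in\widetilde S,$ $(y,s)\in Q,$ be a fourth-order tensor with the usual symmetries of elasticity, such that $\nu_0|\xi|^2\le A\xi:\xi\le\nu_0^{-1}|\xi|^2$ for symmetric $\xi,$ where $\nu_0>0.$ It is measurable in $(y,s)$ and smooth in $x,$ with each $x$-derivative bounded. We consider two types of material.

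\smallskip
(P) {\it Periodic.} A smooth map $y^h:\widetilde S\to\T^2$ is given, such that the $(2\times3)$-matrix $Y=h\nabla y^h$ and each of its derivatives are bounded and $YY^\top\ge\nu_0,$ uniformly in $h.$

(L) {\it Layered}, in particular homogeneous. The tensor $A$ does not depend on $y.$ In this case all functions on $Q$ are taken independent of $y,$ and $Y=0.$
\smallskip

For a function $\Psi(x,y,s)$ we write $\Psi^h(x,s)=\Psi(x,y^h(x),s).$ The moduli of the shell $S^h$ are given by $A^h.$ The model example of (P) is a surface with a parametrisation $\theta,$ and $y^h=\theta^{-1}/\varepsilon$ with $\varepsilon\sim h.$ We allow $A$ to depend on $h,$ provided the above bounds are uniform. This covers periods $\varepsilon\ll h$ as well, because a suitable integer multiple of $\varepsilon$ is a period comparable to $h.$

Let $H^1_\Gamma$ be the space of fields in $H^1(S^h,\R^3)$ that vanish on $\Gamma^h.$ We denote by $\cA$ the self-adjoint operator in $L^2(S^h,\R^3)$ defined by the form $(A^hE(U),E(V))$ on $H^1_\Gamma.$ Its kernel $\cN$ consists of all rigid motions if $\Gamma=\emptyset$ and is trivial otherwise.

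We next define the effective tensor. For a pair $m=(m_1,m_2)$ of symmetric $(3\times3)$-matrices and $\psi\in H^1(Q,\R^3),$ set
\[
\iota m=\Pi(m_1-sm_2)\Pi,\qquad E_x\psi=\sym\bigl(\nabla_y\psi\,Y(x)+\partial_s\psi\otimes n(x)\bigr),
\]
\begin{equation}
\cL(x)m\cdot m=\min_{\psi\in H^1(Q,\R^3)}\int_QA(x,\cdot)(\iota m+E_x\psi):(\iota m+E_x\psi).
\label{L_def}
\end{equation}
The minimiser with zero mean is denoted by $N(x,\cdot)m.$ For a displacement $u:S\to\R^3,$ the rotation of the normal and the linearised changes of metric and curvature are
\[
\varphi(u)=-(\nabla u)^\top n,\qquad\gamma(u)=\sym(\Pi\nabla u),\qquad\rho(u)=-\Pi\nabla\varphi(u)-(\nabla u)^\top b.
\]
The {\it homogenised Koiter operator} $\cK$ in $L^2(S,\R^3)$ is defined by the form
\[
a(u,v)=\int_S\cL\,e(u)\cdot e(v),\qquad e(u):=\bigl(\gamma(u),h\rho(u)\bigr),
\]
on the space $\cV=\{u\in H^1(S,\R^3):\ u\cdot n\in H^2(S),\ \ u=\varphi(u)=0\ {\rm on}\ \Gamma\}.$ For a homogeneous isotropic material this is the classical Koiter operator, see (\ref{koiter}).

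Finally, we introduce the Kirchhoff--Love extension and the average across the thickness,
\[
Ju=u+hs\,\varphi(u),\qquad PU=\int_IU(\cdot,s)\,ds,
\]
so that $P^*f=f/\det({\mathbb I}+hsb)$ and $PP^*=1+O(h^2).$ All errors are expressed through
\[
\delta=\delta(\mu):=h^{1/2}(1+\mu)^{1/4},\qquad\mu\ge0.
\]
In the next three theorems $\kappa\in(0,1]$ is an exponent that depends only on the same data as the constants, and {\it $\kappa=1$ if the edge is regular.}

\begin{theorem}
\label{thm_res}
For all $\mu>0$ one has
\begin{equation}
\bigl\|(\mu^{-1}\cA+1)^{-1}-P^*(\mu^{-1}\cK+1)^{-1}P\bigr\|_{L^2(S^h)\to L^2(S^h)}\le C\delta(\mu)^\kappa.
\label{res_est}
\end{equation}
\end{theorem}

For a regular edge and $\mu=h^\gamma,$ $-2\le\gamma\le0,$ the error is $h^{(\gamma+2)/4},$ the order found in \cite{CV} for the infinite plate. For $\mu\le1$ it is $O(h^{1/2}),$ no matter how small $\mu$ is. This uniformity allows one to reach the bottom of the spectrum without knowing where it lies. Let $\lambda_k$ and $\lambda_k^0$ be the eigenvalues of $\cA$ and $\cK,$ in non-decreasing order and repeated according to multiplicity.

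\begin{theorem}
\label{thm_spec}
For all $k\ge1$ one has
\begin{equation}
|\lambda_k-\lambda_k^0|\le C\delta(\lambda_k^0)^\kappa\,(\lambda_k+\lambda_k^0),
\label{eig_est}
\end{equation}
where $C$ does not depend on $k.$ Furthermore, for all $\mu>0$ and $\tau\in\R,$
\begin{equation}
\Bigl\|\Bigl({\rm e}^{{\rm i}\tau\sqrt{\cA}}P^*-P^*{\rm e}^{{\rm i}\tau\sqrt{\cK}}\Bigr)(\mu^{-1}\cK+1)^{-1}\Bigr\|_{L^2(S)\to L^2(S^h)}\le C\bigl(1+\sqrt\mu\,|\tau|\bigr)\delta(\mu)^\kappa.
\label{wave_est}
\end{equation}
\end{theorem}

Thus $\lambda_k/\lambda_k^0\to1$ throughout the range $0<\lambda_k^0\ll h^{-2},$ which extends up to the frequencies of thickness vibrations. Waves of frequency $\sqrt\mu$ are described by $\cK$ for $o(\delta^{-\kappa})$ periods.

\begin{remark}
For a homogeneous isotropic shell, the forms (\ref{koiter}) decrease to the membrane form as $h\downarrow0.$ Hence $\lambda_k^0,$ and by (\ref{eig_est}) also $\lambda_k,$ converges to the $k$-th min-max value of the membrane form on $\cV.$ For the clamped spherical cap, convergence of the first eigenpair is reported in \cite[Section 4.3]{CDFY2} as a numerical observation that lacks a proof. The above gives the convergence of the eigenvalues, for every shell.
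\end{remark}

Both theorems are derived from an estimate for the equilibrium problem. For $F\in L^2(S^h,\R^3)$ orthogonal to $\cN,$ let $U\in H^1_\Gamma$ and $u\in\cV$ satisfy
\begin{align}
\bigl(A^hE(U),E(V)\bigr)&=(F,V)\qquad\forall V\in H^1_\Gamma,\label{3d}\\
a(u,v)&=(F,Jv)\qquad\forall v\in\cV.\label{2d}
\end{align}
We set $\fU=Ju+hN^h\fm,$ where $\fm$ is the strain $e(u)$ smoothed on the scale $h$ and cut off near the edge, see (\ref{m_def}).

\begin{theorem}
\label{thm_static}
For every $\mu\ge0$ such that $\delta=\delta(\mu)\le1$ one has
\begin{equation}
\|E(U-\fU)\|^2+\bigl|(F,U)-(F,Ju)\bigr|\le C\delta^\kappa M^2,\qquad M^2:=a(u,u)+\frac{\|F\|^2}{1+\mu}.
\label{static_est}
\end{equation}
\end{theorem}

If $F=P^*f$ with a fixed non-zero $f\in L^2(S,\R^3),$ then $a(u,u)\ge(f,v)^2/a(v,v)\ge c(f)>0$ for a suitable fixed $v.$ Taking $\mu=0,$ we see that for a regular edge the relative error in the energy norm is $O(h^{1/4}),$ whatever the shape of the shell.

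The last result shows that $\kappa=1$ cannot be improved in general, but can be for closed isotropic shells.

\begin{theorem}
\label{thm_iso}
Suppose that $A$ is constant and isotropic, with Lam\'{e} constants $\lambda_{\rm L},$ $\mu_{\rm L}.$

(a) If $\partial S=\emptyset,$ then (\ref{eig_est}) and (\ref{static_est}) hold with $\kappa=2.$

(b) Let $\Gamma=\partial S$ be smooth and non-empty, and $\lambda_{\rm L}\ne0.$ There is $c>0$ such that, whenever $\delta(\mu)\le c,$ some load $F\neq0$ satisfies $(F,Ju)-(F,U)\ge c\delta M^2.$ If in addition $\mu\ge1,$ then
\begin{equation}
\bigl\|P(\mu^{-1}\cA+1)^{-1}P^*-(\mu^{-1}\cK+1)^{-1}\bigr\|_{L^2(S)\to L^2(S)}\ge c\delta,
\label{lower}
\end{equation}
and the left-hand side of (\ref{res_est}) is also at least $c\delta.$
\end{theorem}

\section{Strategy for the proofs and the new ingredients}
\label{strategy}

A proof that covers all shapes cannot use a global Korn inequality, since its constant is unknown. Every error term must therefore be bounded by strains and loads, never by displacements. This is possible because $E$ and $e$ both vanish exactly on rigid motions, which can be subtracted locally. We do so on two scales.

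\begin{enumerate}
\item On patches of size $\ell\sim h/\delta\le\sqrt h,$ curvature is a small perturbation, and Koiter's system is uniformly elliptic modulo rigid motions. Hence the strain of {\it any} solution varies on lengths no shorter than $\ell$ (Proposition \ref{prop_reg}). This is an {\it a priori} substitute for the wavelength of \cite{Koiter}, \cite{DF}.

\item On patches of size $h,$ every three-dimensional displacement is nearly rigid. Gluing the rigid motions together gives a Kirchhoff--Love field with an $O(h)$ remainder (Lemma \ref{lem_dec}). The gluing is arranged so that the strain of this field is almost orthogonal to periodic oscillations (Lemma \ref{lem_av}).

\item The two steps yield (\ref{static_est}), which is a two-sided inequality between quadratic forms. Such an inequality can be inverted without loss, and this gives the uniformity in $\mu.$
\end{enumerate}

Several of the tools are classical. The length $\sqrt h$ is that of the edge effect, and it appears in the interior estimates of John \cite{John}; see also the Korn interpolation inequality of \cite{Har}. Gluing local rigid motions is a device of \cite{FJM}, \cite{Griso08}. Correctors are smoothed as in \cite{ZhP}, \cite{Griso06}. The passage from resolvents to groups uses an identity from the proof of the Trotter--Kato theorem, which was applied to homogenisation in \cite{Meshkova}. The new ingredients are the geometry-independent bound of step 1, up to clamped and free edges, the orthogonality in step 2, and their combination into a form inequality.

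\section{Auxiliary results}
\label{aux}

\subsection{Kirchhoff--Love fields and cell functions}

Let $\theta$ be a local parametrisation of $\widetilde S.$ Differentiating the identity $\partial_\alpha\theta\cdot\varphi(u)+\partial_\alpha u\cdot n=0,$ we find that the covariant components of the strains are
\begin{equation}
\gamma_{\alpha\beta}(u)=\tfrac12(\partial_\alpha u\cdot\partial_\beta\theta+\partial_\beta u\cdot\partial_\alpha\theta),\qquad\rho_{\alpha\beta}(u)=\partial_{\alpha\beta}u\cdot n+\partial_{\alpha\beta}\theta\cdot\varphi(u).
\label{cov}
\end{equation}
In particular, $\rho(u)$ is symmetric.

\begin{lemma}
\label{lem_KL}
If $R$ is a rigid motion, then $J(R|_S)=R$ and $e(R|_S)=0.$ For $u\in\cV$ one has $Ju\in H^1_\Gamma$ and
\begin{equation}
|E(Ju)-\iota e(u)|\le Ch|e(u)|\quad{\rm a.e.\ in\ }S^h.
\label{KL}
\end{equation}
\end{lemma}

\begin{proof}
For $u=R|_S$ one has $\nabla u=\Omega\Pi$ and $\varphi(u)=\Omega n,$ which gives the first claim. Put $t=hs$ and $G={\mathbb I}+tb.$ The three-dimensional gradient of a field $V(x,s)$ is
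\begin{equation}
\nabla V=\nabla_xV\,G^{-1}+h^{-1}\partial_sV\otimes n.
\label{grad}
\end{equation}
Since $(\nabla u)^\top n=-\varphi$ and $(\nabla\varphi)^\top n=-b\varphi,$ it follows that
\[
G\,\nabla(Ju)\,G=(\Pi+tb)(\nabla u+t\nabla\varphi)-n\otimes G\varphi+G\varphi\otimes n.
\]
Using $b\nabla\varphi=-b\rho-b(\nabla u)^\top b,$ we obtain $G\,E(Ju)\,G=\gamma-t\rho-t^2\bigl(\sym(b\rho)+b\gamma b\bigr),$ whence (\ref{KL}).
\end{proof}

We turn to the cell problem. After a linear change of variables taken from a compact family, $E_x$ is the usual symmetric gradient. A periodic rigid motion is constant, so $\|\psi\|_{H^1(Q)}\le C\|E_x\psi\|_{L^2(Q)}$ when $\psi$ has zero mean. Hence $N$ is well defined, and $x\mapsto N(x,\cdot)\in H^1(Q)$ is smooth with bounded derivatives. Put
\[
\Xi m=\iota m+E_x(Nm),\qquad\Sigma=A\,\Xi.
\]
The Euler--Lagrange equation for (\ref{L_def}) gives
\begin{equation}
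\int_Q\Sigma m:E_x\psi=0\quad\forall\psi\in H^1(Q,\R^3),\qquad\quad\cL=\int_Q\Xi^*\Sigma=\int_Q\iota^*\Sigma.
\label{cell}
\end{equation}
The matrix $\Pi(E_x\psi)\Pi$ has zero mean in $y.$ Therefore $\cL m\cdot m\ge\nu_0\int_I|\iota m|^2ds,$ and $a(v,v)$ is equivalent to $\|e(v)\|^2.$

By the Sobolev embedding in the variable $x,$ the function
\[
w(y,s)=1+\sup_{x\in S}\bigl(|N|+|\nabla_xN|+|\nabla_{y,s}N|+|\nabla_x\nabla_{y,s}N|\bigr)
\]
satisfies $\|w\|_{L^2(Q)}\le C.$ A multiple of $w$ dominates $\Xi,$ $\Sigma$ and their $x$-gradients. A set $D\subset S$ of diameter $O(h)$ meets a bounded number of periods, so
\begin{equation}
\|w^h\|_D\le Ch.
\label{w_bound}
\end{equation}
Mollification in $(y,s)$ now shows that $N^h\in H^1(S^h)$ and that the chain rule applies to it.

\subsection{Korn inequalities}
\label{korn_sec}

There is $K\geq1$ such that for all $x\in\overline S$ and small $r$ one can choose an open {\it patch} $D(x,r)$ with
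\[
S\cap B(x,r)\subset D(x,r)\subset S\cap B(x,Kr),
\]
which is a $K$-bi-Lipschitz image of a square of side $r.$ One takes a coordinate square or a Lipschitz cylinder resting on $\partial S.$ We call the patch {\it clamped} if $B(x,r/2)$ meets $\Gamma.$ Its boundary then contains an arc of $\Gamma$ of diameter at least $cr.$

On $K$-bi-Lipschitz images of the unit square or cube, the Poincar\'{e}, Sobolev and trace inequalities hold with constants depending only on $K.$ The same is true of Korn's inequality $\min_R\|V-R\|_{H^1}\le C\|E(V)\|_{L^2},$ because its constant is controlled by the John constant and the diameter of the domain \cite{ADM}, \cite{DRS}. Consequently, if $D=D(x,r)$ with $r\sim h$ and $V\in H^1_\Gamma,$ there is a rigid motion $R$ such that
\begin{equation}
h^{-1}\|V-R\|_D+\|\nabla(V-R)\|_D\le C\|E(V)\|_D.
\label{korn3}
\end{equation}
For a clamped patch we can and do take $R=0.$ Indeed, the trace inequality bounds $R$ on a piece of $\Gamma^h$ of size $h\times h,$ and this controls a rigid motion.

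To state the two-dimensional counterpart, fix a finite atlas near $\overline S,$ in which $\partial S$ is straight if the edge is regular. For a patch $D=D(\theta(\xi_0),r)$ and a displacement $z,$ define
\[
\hat z_\alpha(\xi)=r^{-1}(z\cdot\partial_\alpha\theta)(\xi_0+r\xi),\qquad\hat z_3(\xi)=hr^{-2}(z\cdot n)(\xi_0+r\xi)
\]
on the rescaled patch $\hat D.$ We separate the derivatives of top order from the others:
\[
\sD\hat z=(\nabla\hat z_1,\nabla\hat z_2,\nabla^2\hat z_3),\qquad\sd\hat z=(\hat z,\nabla\hat z_3),\qquad\|\hat z\|_*=\|\sD\hat z\|_{L^2(\hat D)}+\|\sd\hat z\|_{L^2(\hat D)}.
\]
The clamping conditions say that $\sd\hat z=0$ on $\Gamma.$ By (\ref{cov}), $\gamma_{\alpha\beta}(z)$ is the symmetric gradient of $(z\cdot\partial_1\theta,z\cdot\partial_2\theta)$ minus $z\cdot\partial_{\alpha\beta}\theta,$ while $\rho_{\alpha\beta}(z)-\partial_{\alpha\beta}(z\cdot n)$ is of first order in $z.$ Hence the covariant components of $e(z),$ as functions of $\xi,$ have the form
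\begin{equation}
e_0(\hat z)+{\mathsf B}_1\sD\hat z+{\mathsf B}_0\sd\hat z,\qquad\|{\mathsf B}_1\|_{C^1}\le Ch,\quad\|{\mathsf B}_0\|_{C^1}\le C(r+r^2/h),
\label{pert}
\end{equation}
where $e_0(\hat z)=(\sym\nabla(\hat z_1,\hat z_2),\nabla^2\hat z_3)$ is the strain of a flat plate.

\begin{lemma}
\label{lem_korn}
There is $c_0\in(0,1)$ with the following property. If $D=D(x,r),$ $r\le c_0\sqrt h,$ and $v\in\cV,$ then for some rigid motion $R$ the field $z=v-R$ satisfies
\[
\|\hat z\|_*\le Cr^{-1}\|e(v)\|_D.
\]
For a clamped patch one can take $R=0.$
\end{lemma}

\begin{proof}
Let $\pi$ be the $L^2(\hat D)$-projection onto the six-dimensional kernel of $e_0.$ The planar Korn and Poincar\'{e} inequalities give $\|\hat z\|_*\le C(\|e_0(\hat z)\|_{L^2}+\|\pi\hat z\|_{L^2})$ for every $z.$ If $c_0$ and $h_0$ are small, the perturbation in (\ref{pert}) can be absorbed, and
\[
\|\hat z\|_*\le C\bigl(r^{-1}\|e(z)\|_D+\|\pi\hat z\|_{L^2}\bigr).
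\]
Taking $z=R,$ we see that $R\mapsto\pi\hat R$ is injective on the six-dimensional space of rigid motions. It is therefore onto the kernel of $e_0,$ and we choose $R$ so that $\pi\hat R=\pi\hat v.$

On a clamped patch $\sd\hat v$ vanishes on an arc of diameter at least $c.$ An element $\sw$ of the kernel of $e_0$ is controlled by the trace of $\sd\sw$ on such an arc. The trace inequality thus gives $\|\hat v\|_*\le C\|e_0(\hat v)\|_{L^2},$ and we absorb the perturbation as before.
\end{proof}

The lemma shows that the form $a$ is closed, that $\cK$ has compact resolvent, and that its kernel is $\{R|_S:R\in\cN\}.$ In particular, (\ref{2d}) is solvable. For $\delta\le1$ we define the length
\begin{equation}
\ell=c_0h/\delta,\qquad{\rm so\ that}\qquad c_0h\le\ell\le c_0\sqrt h,\qquad\ell+\ell^2/h\le C(1+\mu)^{-1/2}.
\label{ell}
\end{equation}
With $r=\ell,$ Lemma \ref{lem_korn} gives $\|z\|_D+\ell\|\nabla z\|_D\le C(\ell^2/h)\|e(v)\|_D,$ while $\ell\|\nabla R\|_D\le C\|R\|_D$ for any rigid motion. Summing over a cover of $S$ with bounded overlap, we obtain
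\begin{equation}
h\|v\|_{H^1(S)}\le C\delta\bigl(\|v\|+(1+\mu)^{-1/2}\|e(v)\|\bigr)\qquad\forall v\in\cV.
\label{interp}
\end{equation}

\subsection{Structure of a three-dimensional displacement}

In the case (P), the local lifts $\xi$ of $hy^h$ are uniformly smooth coordinates near $\overline S,$ and any two of them differ by a translation. For $\eta\in[-1,1]^2,$ let $x\oplus\eta$ be the point obtained from $x$ by adding $h\eta$ to these coordinates, so that $y^h(x\oplus\eta)=y^h(x)+\eta.$ Fix $h_*=Lh,$ with a constant $L\ge1,$ such that $x\oplus\eta\in B(x,h_*)$ for all such $\eta.$ In the case (L) set $h_*=h.$

Let $\{x_j\}$ be a maximal $h_*$-separated subset of $\overline S,$ so that the balls $B(x_j,h_*)$ cover $\overline S.$ Choose non-negative $\zeta_j\in C_0^\infty(B(x_j,3h_*))$ such that $|\nabla^k\zeta_j|\le Ch^{-k},$ $k\le2,$ and $\sum_j\zeta_j=1$ within distance $h_*$ of $\overline S.$

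We also use the hat function ${\mathsf k}(\eta)=(1-|\eta_1|)_+(1-|\eta_2|)_+.$ Since bilinear interpolation is exact on affine functions, $\sum_{l\in{\mathbb Z}^2}({\mathsf k}p)(\eta+l)=p(0)$ for every affine $p.$ Therefore
\begin{equation}
\int_{\R^2}{\mathsf k}(\eta)p(\eta)\Phi(y+\eta)\,d\eta=p(0)\int_{\T^2}\Phi,\qquad\Phi\in L^1(\T^2),\quad y\in\T^2.
\label{hat}
\end{equation}

\begin{lemma}
\label{lem_dec}
Every $V\in H^1_\Gamma$ can be written as $V=Jv+W,$ where $v\in\cV,$ $W\in H^1_\Gamma$ and
\[
\|e(v)\|+h^{-1}\|W\|+\|\nabla W\|\le C\|E(V)\|.
\]
\end{lemma}

\begin{proof}
Let $R_j$ be given by (\ref{korn3}) on $D_j=D(x_j,10h_*),$ and set
\[
g(x)=h^{-1}\sum_{j:\ x\in B(x_j,4h_*)}\|E(V)\|_{D_j},\qquad{\rm so\ that}\qquad\|g\|\le C\|E(V)\|.
\]
For a rigid motion $R$ write $|R|_x=h^{-1}|R(x)|+|\nabla R|.$ Let $x\in S\cap B(x_j,h_*).$ If also $x\in B(x_i,4h_*),$ then $D_i^h\cap D_j^h$ contains a ball of radius $ch,$ and (\ref{korn3}) gives $|R_i-R_j|_x\le Cg(x).$ Hence the function $z\mapsto{\mathsf R}_z=\sum_i\zeta_i(z)R_i,$ whose values are rigid motions, satisfies
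\begin{equation}
h^k\bigl|\nabla_z^k({\mathsf R}_z-R_j)\bigr|_x\le Cg(x),\qquad z\in B(x,h_*),\quad k=0,1,2.
\label{R_est}
\end{equation}
Define
\begin{equation}
v(x)=\int_{\R^2}{\mathsf k}(\eta)\,{\mathsf R}_{x\oplus\eta}(x)\,d\eta\quad{\rm in\ the\ case\ (P)},\qquad v(x)={\mathsf R}_x(x)\quad{\rm in\ the\ case\ (L)}.
\label{v_def}
\end{equation}
This field is smooth. It vanishes within distance $h_*$ of $\Gamma,$ because all patches involved there are clamped. By (\ref{R_est}),
\[
h^{-1}|v-R_j|+|\nabla(v-R_j)|+h|\nabla^2(v-R_j)|\le Cg\qquad{\rm in\ }S\cap B(x_j,h_*).
\]
By Lemma \ref{lem_KL}, $e(v)=e(v-R_j)$ and $W=V-Jv=(V-R_j)-J(v-R_j).$ The claim follows from the last bound and (\ref{korn3}) by summation over $j.$
\end{proof}

The strain $e(v)$ varies on the same scale as the material. The next lemma shows that, owing to the kernel ${\mathsf k},$ the two do not resonate.

\begin{lemma}
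\label{lem_av}
In the case (P), let $\Psi(x,y)$ be Lipschitz in $x,$ have zero mean in $y,$ and vanish unless $x\in S\setminus S_{2h_*}.$ Put
\[
\omega(z)=\int_{\T^2}\ \sup_{x\in B(z,h_*)}\bigl(|\Psi(x,y)|+|\nabla_x\Psi(x,y)|\bigr)\,dy.
\]
Then, for $\Psi$ taking values in the scalars and in the pairs of matrices, respectively, and $v$ given by (\ref{v_def}),
\[
\biggl|\int_S\Psi^h\biggr|\le Ch\int_S\omega,\qquad\quad\biggl|\int_S\Psi^h\cdot e(v)\biggr|\le Ch\|\omega\|\,\|E(V)\|.
\]
\end{lemma}

\begin{proof}
Apply $e$ to (\ref{v_def}), using (\ref{cov}) in the coordinates $\xi.$ The terms in which no derivative falls on the subscript of ${\mathsf R}$ add up to the strain of a rigid motion, which is zero. Thus
\[
e(v)(x)=\int_{\R^2}{\mathsf k}(\eta)\,{\mathsf g}(x\oplus\eta,x)\,d\eta,
\]
where ${\mathsf g}(z,x)$ is a linear combination, with coefficients uniformly smooth in $x,$ of the components of
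\[
(\partial_\alpha{\mathsf R})_z(x),\qquad h(\partial_{\alpha\beta}{\mathsf R})_z(x),\qquad h\nabla\bigl[(\partial_\alpha{\mathsf R})_z\bigr].
\]
Here $\partial_\alpha$ acts on the subscript and $\nabla$ on the argument of the rigid motion. These expressions are affine functions of $x\in\R^3.$ By (\ref{R_est}), they are bounded by $Cg(z)$ on $B(z,h_*),$ and their gradients by $Cg(z)/h.$ The second derivatives of ${\mathsf g}(z,\cdot)$ with respect to $\xi$ are therefore at most $Cg(z)/h,$ and Taylor's formula gives
\[
|{\mathsf g}(z,z\oplus\eta)|\le Cg(z),\qquad|{\mathsf g}(z,z\oplus\eta)-p_z(\eta)|\le Chg(z),\qquad\eta\in[-1,1]^2,
\]
with an affine function $p_z.$

Write the area element as ${\mathsf j}(x)d\xi.$ The measure $d\xi$ is invariant under $x\mapsto x\oplus\eta,$ and ${\mathsf k}$ is even. Hence
\[
\int_S\Psi^h\cdot e(v)=\int_S\biggl(\int_{\R^2}{\mathsf k}(\eta)\,({\mathsf j}\Psi)\bigl(z\oplus\eta,\,y^h(z)+\eta\bigr)\cdot{\mathsf g}(z,z\oplus\eta)\,d\eta\biggr)d\xi(z).
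\]
In the inner integral, replace the first argument of ${\mathsf j}\Psi$ by $z,$ and replace ${\mathsf g}$ by $p_z.$ The error is at most $Ch\,\omega(z)g(z),$ and the resulting integral vanishes by (\ref{hat}). This proves the second bound. The first follows from the same computation with ${\mathsf g}=1.$
\end{proof}

\section{A priori estimates for solutions of (\ref{2d})}
\label{apriori}

In this section and the next, $u$ solves (\ref{2d}), $e=e(u),$ and $\delta\le1.$ Notice that
\begin{equation}
\|e\|\le CM,\qquad h\le\delta^2,\qquad h\|F\|\le\delta^2M.
\label{trivial}
\end{equation}

\begin{lemma}
\label{lem_loc}
Let $x\in\overline S,$ $r\le c_0\sqrt h,$ $D=D(x,r),$ $D'=S\cap B(x,r/4),$ and $Z=\|e\|_D+(r+r^2/h)\|F\|_D.$

(a) If the edge is regular, or if $B(x,r)\subset S,$ then $r\|\nabla e\|_{D'}\le CZ.$

(b) In all cases $r^{1-2/p}\|e\|_{L^p(D')}\le CZ,$ where $p>2$ depends only on the same data as $C.$
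\end{lemma}

\begin{proof}
{\it Step 1. The rescaled equation.} By linearity we may assume $Z=r.$ Take $z=u-R$ from Lemma \ref{lem_korn}, so that $e(z)=e$ and $\|\hat z\|_*\le C.$ The field $z$ satisfies the clamping conditions in $B(x,r/2),$ since $R=0$ if this ball meets $\Gamma.$ Consider test fields $v\in\cV$ supported in $B(x,r/2).$ They satisfy $|Jv|\le C(r+r^2/h)|\sd\hat v|.$ Dividing (\ref{2d}) by $r^2$ and using (\ref{pert}), we obtain
\begin{equation}
\int_{\hat D}({\mathsf A}\sD\hat z+{\mathsf G})\cdot\sD\hat v=\int_{\hat D}{\mathsf f}\cdot\sd\hat v,\qquad\quad\|{\mathsf A}\|_{C^1}+\|{\mathsf G}\|_{H^1}+\|{\mathsf f}\|_{L^2}\le C.
\label{scaled}
\end{equation}
Here ${\mathsf G}$ is linear in $\sd\hat z,$ and ${\mathsf f}$ contains the load and the terms paired with ${\mathsf B}_0\sd\hat v.$ Moreover,
\begin{equation}
{\mathsf A}\sD\sw\cdot\sD\sw\ge c|e_0(\sw)|^2-Ch^2|\sD\sw|^2
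\label{ellipt}
\end{equation}
for every $\sw.$ By Korn's inequality on $\hat D,$ this implies $c\|\sD\sw\|_{L^2}^2\le\int{\mathsf A}\sD\sw\cdot\sD\sw+C\|\sw\|_{L^2}^2.$

Let $\zeta$ be a smooth cut-off function on a scale $\tau\le1,$ and let $[\sw]$ be the norm of
\[
\tau^{-1}\bigl(|\sw_1|+|\sw_2|+|\nabla\sw_3|\bigr)+\tau^{-2}|\sw_3|
\]
in $L^2(\hat D\cap{\rm supp}\,\zeta).$ Both $\zeta^2\sD\sw$ and $\zeta^{-2}\sD(\zeta^4\sw)$ differ from $\sD(\zeta^2\sw)$ by at most $C[\sw]$ in $L^2.$ Therefore
\begin{equation}
c\|\sD(\zeta^2\sw)\|_{L^2}^2\le\int_{\hat D}{\mathsf A}\sD\sw\cdot\sD(\zeta^4\sw)+C[\sw]^2.
\label{cacc}
\end{equation}

{\it Step 2. Proof of (a).} Within $B(x,r/2)$ the edge is either absent, or parallel to the $\xi_1$-axis and wholly clamped or wholly free. Let $\zeta$ be supported in the image of $B(x,r/2)$ and equal to one on a neighbourhood of the image of $B(x,r/4).$ Let $\Delta$ be a difference quotient in $\xi_1,$ and $\sw=\Delta\hat z.$ Then $\hat v=\Delta^*(\zeta^4\sw)$ is admissible in (\ref{scaled}). We have $[\sw]\le C$ and $\|\sd\hat v\|_{L^2}\le C(\|\sD(\zeta^2\sw)\|_{L^2}+1).$ Hence the right-hand side of (\ref{cacc}) is at most $C(\|\sD(\zeta^2\sw)\|_{L^2}+1),$ and $\partial_1\sD\hat z$ is bounded in $L^2$ on the set where $\zeta=1.$

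Write ${\mathsf A}\sD\hat z+{\mathsf G}=({\mathsf N},{\mathsf M}),$ where ${\mathsf N}^{\alpha\beta}$ multiplies $\partial_\beta\hat v_\alpha$ and ${\mathsf M}^{\alpha\beta}={\mathsf M}^{\beta\alpha}$ multiplies $\partial_{\alpha\beta}\hat v_3.$ The following inclusions hold, with uniform bounds, on the set where $\zeta=1.$ We know that $\partial_1{\mathsf N},\partial_1{\mathsf M}\in L^2,$ and (\ref{scaled}) says that $\sum_\beta\partial_\beta{\mathsf N}^{\alpha\beta}\in L^2$ and $\sum_{\alpha,\beta}\partial_{\alpha\beta}{\mathsf M}^{\alpha\beta}\in H^{-1}.$ It follows that $\partial_2{\mathsf N}^{\alpha2}\in L^2,$ and that $\partial_2{\mathsf M}^{22}$ belongs to $H^{-1}$ together with its gradient. By the lemma of J.-L. Lions (see \cite{Ciarlet}), applied on discs and half-discs, $\partial_2{\mathsf M}^{22}\in L^2.$ Thus $({\mathsf N}^{12},{\mathsf N}^{22},{\mathsf M}^{22})\in H^1.$

Up to terms already bounded in $H^1,$ this vector is a $C^1$ matrix applied to $(\partial_2\hat z_1,\partial_2\hat z_2,\partial_{22}\hat z_3).$ The matrix is uniformly positive definite by (\ref{ellipt}). So $\sD\hat z$ is bounded in $H^1,$ and (a) follows from (\ref{pert}).

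{\it Step 3. Proof of (b).} The right-hand side of (\ref{scaled}) is at most $C\|\sd\hat v\|_{W^{1,4/3}}.$ By the Hahn--Banach theorem it equals $\int({\mathsf G}_1\cdot\sD\hat v+{\mathsf G}_0\cdot\sd\hat v),$ where ${\mathsf H}=|{\mathsf G}|+|{\mathsf G}_0|+|{\mathsf G}_1|$ is bounded in $L^4.$ Extend $\sD\hat z$ and ${\mathsf H}$ by zero outside $\hat D.$

Let $O_\tau$ be a disc of radius $\tau$ that meets $\hat D$ and whose dilate $O_{C\tau}$ lies in the image of $B(x,r/2).$ Let $\zeta$ be a cut-off function between $O_\tau$ and $O_{2\tau}.$ If $O_{2\tau}$ meets the image of $\Gamma,$ put $\sw=\hat z.$ Otherwise obtain $\sw$ from $\hat z$ by subtracting constants from $\hat z_1,\hat z_2$ and an affine function from $\hat z_3,$ so that $\sd\sw$ has zero mean on a rescaled patch of size comparable to $\tau$ containing $O_{2\tau}\cap\hat D.$ In both cases $\sD\sw=\sD\hat z,$ the field $\zeta^4\sw$ is admissible in (\ref{scaled}), and the Sobolev--Poincar\'{e} inequality gives $[\sw]\le C\tau^{-1}\|\sD\hat z\|_{L^1(O_{C\tau})}.$ Then (\ref{cacc}) yields
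\[
\tau^{-1}\|\sD\hat z\|_{L^2(O_\tau)}\le C\tau^{-2}\|\sD\hat z\|_{L^1(O_{C\tau})}+C\tau^{-1}\|{\mathsf H}\|_{L^2(O_{C\tau})}.
\]
By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Giaquinta}, this reverse H\"{o}lder inequality implies that, for some $p\in(2,4),$ the $L^p$ norm of $\sD\hat z$ over the image of $D'$ is at most $C(\|\sD\hat z\|_{L^2}+\|{\mathsf H}\|_{L^p})\le C.$ As $\sd\hat z$ is bounded in $H^1\subset L^p,$ the claim follows from (\ref{pert}).
\end{proof}

Two quantities will control the modelling error, one coming from the edge and one from the interior:
\[
\beta_0=\|e\|_{S_{25h_*}},\qquad\beta_1=h\|\nabla e\|_{S\setminus S_h}+h\|e\|+h\|F\|.
\]

\begin{proposition}
\label{prop_reg}
If the edge is regular, then
\begin{equation}
h\|e\|_{H^1(S)}+\beta_1\le C\delta M,\qquad\beta_0^2\le C\delta M^2.
\label{reg}
\end{equation}
In general, $\beta_0+\beta_1\le C\delta^\kappa M$ with $\kappa=1/2-1/p.$
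\end{proposition}

\begin{proof}
Cover $S$ by balls $B(x,\ell/4)$ such that the patches $D(x,\ell)$ have bounded overlap. By (\ref{ell}), the corresponding numbers $Z$ satisfy $\sum Z^2\le CM^2.$ For a regular edge, Lemma \ref{lem_loc}(a) gives $\ell\|\nabla e\|\le CM.$ Together with (\ref{trivial}), this is the first bound in (\ref{reg}). The second follows from the inequality $\|e\|_{S_r}^2\le Cr\|e\|\,\|e\|_{H^1(S)}.$

In general, $S_r\cap B(x,\ell/4)$ has area at most $Cr\ell.$ Lemma \ref{lem_loc}(b) and H\"{o}lder's inequality give
\[
\|e\|_{S_r}\le C(r/\ell)^\kappa M,\qquad r>0,
\]
which proves the bound on $\beta_0.$ For $h\le r\le\ell,$ apply Lemma \ref{lem_loc}(a) with radius $r$ at points of $S_{2r}\setminus S_r.$ This yields
\[
r\|\nabla e\|_{S_{2r}\setminus S_r}\le C\bigl(\|e\|_{S_{(K+2)r}}+(r/\ell)^2M\bigr)\le C(r/\ell)^\kappa M.
\]
Similarly, $\ell\|\nabla e\|_{S\setminus S_\ell}\le CM.$ Summing over $r=h,2h,4h,\dots$ and using $\kappa<1,$ we obtain $h\|\nabla e\|_{S\setminus S_h}\le C(h/\ell)^\kappa M.$
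\end{proof}

\section{Solution asymptotics: proof of Theorem \ref{thm_static}}
\label{asymptotics}

Let $B_j=S\cap B(x_j,3h_*),$ and let $\overline e_j$ be the mean of the Cartesian components of $e$ over $B_j.$ The smoothed strain that appears in $\fU=Ju+hN^h\fm$ is
\begin{equation}
\fm=\sum_{j:\ d(x_j)\ge10h_*}\zeta_j\,\overline e_j.
\label{m_def}
\end{equation}
It vanishes in $S_{7h_*},$ so $\fU\in H^1_\Gamma.$ We shall prove that
\begin{equation}
\|E(U-\fU)\|\le C(\beta_0+\beta_1),\qquad\bigl|(F,U)-a(u,u)\bigr|\le C\bigl(\beta_0^2+\beta_1^2+\beta_1\|e\|\bigr).
\label{apost}
\end{equation}
Since $a(u,u)=(F,Ju),$ Theorem \ref{thm_static} then follows from Proposition \ref{prop_reg}.

\medskip
\noindent{\it Step 1. The strain of $\fU.$} Put $B_j^+=S\cap B(x_j,9h_*)$ and
\[
p_j=\|e\|_{B_j^+},\qquad q_j=\begin{cases}h\|e\|_{H^1(B_j^+)}&{\rm if\ }d(x_j)\ge16h_*,\\ p_j&{\rm otherwise.}\end{cases}
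\]
By bounded overlap,
\begin{equation}
\sum_jp_j^2\le C\|e\|^2,\qquad\sum_jq_j^2\le C(\beta_0^2+\beta_1^2),\qquad\sum_jp_jq_j\le C\bigl(\beta_0^2+\beta_1\|e\|\bigr).
\label{pq}
\end{equation}
We claim that
\begin{equation}
h\sup_{B_j}|\fm|\le Cp_j,\qquad h^2\sup_{B_j}\bigl(|\fm|+|\nabla\fm|\bigr)+\|e-\fm\|_{B_j}+h\|e\|_{B_j}\le Cq_j.
\label{m_est}
\end{equation}
The Cauchy--Schwarz inequality gives the first bound, and also the second when $q_j=p_j.$ If $d(x_j)\ge16h_*,$ then every $\zeta_i$ that does not vanish on $B_j$ occurs in (\ref{m_def}), and the second bound follows from the Poincar\'{e} inequality on the ball $B_j^+.$

Set ${\mathfrak r}=E(\fU)-\Xi^h\fm$ and $\sigma=\Sigma^h\fm.$ By (\ref{KL}) and (\ref{grad}),
\[
|{\mathfrak r}|\le C\bigl(|e-\fm|+h|e|+hw^h(|\fm|+|\nabla\fm|)\bigr).
\]
In view of (\ref{w_bound}) and (\ref{m_est}), we obtain
\begin{equation}
\|{\mathfrak r}\|_{B_j}\le Cq_j,\qquad\|\Xi^h\fm\|_{B_j}+\|\sigma\|_{B_j}+\|N^h\fm\|_{B_j}\le Cp_j.
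\label{r_est}
\end{equation}

\medskip
\noindent{\it Step 2. The work of $\sigma$ on remainders.} Let $V\in H^1_\Gamma,$ and write $V=Jv+W$ as in Lemma \ref{lem_dec}. The fields $W_j=\zeta_jW$ satisfy $\sum_j\|\nabla W_j\|^2\le C\|E(V)\|^2.$ If $\fm$ does not vanish identically on $B_j,$ then $B_j$ is a full ball that stays away from $\partial S.$ In the case (P), use $(y,s)$ as coordinates in $B_j^h,$ where $y$ is a lift of $y^h.$ By (\ref{grad}),
\[
E(W_j)=h^{-1}E_{x_j}W_j+O(h|\nabla W_j|),
\]
and the Jacobian is constant up to a factor $1+O(h).$ Furthermore, $\sigma$ differs from $\Sigma(x_j,y,s)\fm(x_j)$ by at most $Chw\sup_{B_j}(|\fm|+|\nabla\fm|).$ Taking for $\psi$ in (\ref{cell}) the periodisation of $W_j,$ we find that
\[
\int_{\R^2\times I}\Sigma(x_j,y,s)\fm(x_j):E_{x_j}W_j\,dy\,ds=0.
\]
Hence $|(\sigma,E(W_j))|\le Cq_j\|\nabla W_j\|,$ by (\ref{w_bound}) and (\ref{m_est}). In the case (L) the same argument applies with $y=\xi/h$ for any local coordinates $\xi.$ Indeed, $\Sigma$ does not depend on $y,$ so the terms with $\nabla_yW_j$ integrate to zero. Summing over $j$ gives
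\begin{equation}
|(\sigma,E(W))|\le C(\beta_0+\beta_1)\|E(V)\|.
\label{work_W}
\end{equation}

\medskip
\noindent{\it Step 3. The energy estimate.} By (\ref{KL}), and since $\det({\mathbb I}+hsb)=1+O(h),$
\[
(\sigma,E(Jv))=\int_S\cL\fm\cdot e(v)+\int_S\Psi^h\cdot e(v)+O\bigl(h\|e\|\,\|e(v)\|\bigr),\qquad\Psi=\biggl(\int_I\iota^*\Sigma\,ds-\cL\biggr)\fm.
\]
By (\ref{cell}), $\Psi$ has zero mean in $y;$ in the case (L) it vanishes. In the case (P), the function $\omega$ of Lemma \ref{lem_av} is at most $Ch^{-2}q_j$ on $B(x_j,h_*),$ so that $h\|\omega\|\le C(\beta_0+\beta_1).$ Since also $\|e-\fm\|\le C(\beta_0+\beta_1),$ we obtain
\[
|(\sigma,E(Jv))-a(u,v)|\le C(\beta_0+\beta_1)\|E(V)\|.
\]
Now $a(u,v)=(F,V)-(F,W),$ and $|(F,W)|\le Ch\|F\|\,\|E(V)\|.$ Combining this with (\ref{work_W}), (\ref{3d}) and the identity $A^hE(\fU)=\sigma+A^h{\mathfrak r},$ we arrive at
\[
\bigl|\bigl(A^hE(U-\fU),E(V)\bigr)\bigr|\le C(\beta_0+\beta_1)\|E(V)\|\qquad\forall V\in H^1_\Gamma.
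\]
The choice $V=U-\fU$ gives the first estimate in (\ref{apost}).

\medskip
\noindent{\it Step 4. The work of the load.} It follows from (\ref{3d}) that
\begin{equation}
(F,U)=2(F,\fU)-\bigl(A^hE(\fU),E(\fU)\bigr)+\bigl(A^hE(U-\fU),E(U-\fU)\bigr).
\label{compl}
\end{equation}
The last term is $O(\beta_0^2+\beta_1^2)$ by Step 3. By (\ref{r_est}), $(F,\fU)=a(u,u)+O(h\|F\|\,\|e\|)$ and
\[
\bigl(A^hE(\fU),E(\fU)\bigr)=(\sigma,\Xi^h\fm)+O\Bigl(\sum_j(p_jq_j+q_j^2)\Bigr).
\]
Moreover,
\[
(\sigma,\Xi^h\fm)=\int_S\cL\fm\cdot\fm+\int_S\Psi_1^h+O\bigl(h\|e\|^2\bigr),\qquad\Psi_1=\biggl(\int_I\Xi^*\Sigma\,ds-\cL\biggr)\fm\cdot\fm.
\]
Again $\Psi_1$ has zero mean in $y$ and vanishes in the case (L). Since $w^2\in L^1(Q),$ the corresponding function $\omega$ is at most $Ch^{-3}p_jq_j$ on $B(x_j,h_*).$ Lemma \ref{lem_av} thus bounds the integral of $\Psi_1^h$ by $C\sum_jp_jq_j.$ By (\ref{m_est}), the same bound holds for the difference between $\int_S\cL\fm\cdot\fm$ and $a(u,u).$ Substituting into (\ref{compl}) and using (\ref{pq}), we obtain the second estimate in (\ref{apost}). \qed

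\section{Norm-resolvent, spectral and evolution estimates}
\label{resolvent}

Fix $\mu>0.$ The estimates (\ref{res_est}) and (\ref{eig_est}) are trivial when $\delta$ is bounded away from zero, so in their proofs we assume that $\delta$ is small. Write $\|v\|_\mu^2=\mu^{-1}a(v,v)+\|v\|^2,$ and let $(\cdot,\cdot)_\mu$ be the associated inner product on $\cV.$ By (\ref{interp}), and since odd functions of $s$ have zero mean,
\begin{equation}
\|Jv-P^*v\|\le Ch\|v\|_{H^1}\le C\delta\|v\|_\mu,\qquad\bigl|\|Jv\|^2-\|v\|^2\bigr|\le Ch^2\|v\|_{H^1}^2\le C\delta^2\|v\|_\mu^2.
\label{mass}
\end{equation}

\subsection{Resolvents: Theorem \ref{thm_res}}

For $F\in\cN^\perp,$ choose the solutions of (\ref{3d}), (\ref{2d}) so that $U,Ju\in\cN^\perp,$ and put $TF=U,$ $T_0F=Ju.$ Both operators are bounded, self-adjoint and non-negative in $\cN^\perp,$ and $(F,T_0F)=a(u,u).$ Theorem \ref{thm_static} implies $\pm(T-T_0)\le C\delta^\kappa(T_0+\mu^{-1}),$ that is,
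\[
(1-C\delta^\kappa)(1+\mu T_0)\le1+\mu T\le(1+C\delta^\kappa)(1+\mu T_0).
\]
Inversion reverses inequalities between positive operators, and $\|(1+\mu T_0)^{-1}\|\le1.$ Hence
\[
\bigl\|(1+\mu T)^{-1}-(1+\mu T_0)^{-1}\bigr\|\le C\delta^\kappa.
\]
For any $F\in L^2(S^h,\R^3)$ define ${\mathcal R}_\mu F=Ju_\mu,$ where $u_\mu\in\cV$ solves
\[
\mu^{-1}a(u_\mu,v)+(Ju_\mu,Jv)=(F,Jv)\qquad\forall v\in\cV.
\]
On $\cN,$ both ${\mathcal R}_\mu$ and $(\mu^{-1}\cA+1)^{-1}$ are the identity. If $F\in\cN^\perp,$ then $Ju_\mu\in\cN^\perp$ and $Ju_\mu=\mu T_0(F-Ju_\mu).$ So on $\cN^\perp$ the two operators equal $1-(1+\mu T_0)^{-1}$ and $1-(1+\mu T)^{-1},$ respectively. Therefore
\begin{equation}
\bigl\|(\mu^{-1}\cA+1)^{-1}-{\mathcal R}_\mu\bigr\|\le C\delta^\kappa.
\label{res_J}
\end{equation}
It remains to compare $u_\mu$ with $u^0=(\mu^{-1}\cK+1)^{-1}PF.$ By (\ref{mass}), $\|u_\mu\|_\mu\le C\|F\|,$ and
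\[
(u_\mu-u^0,v)_\mu=(F,Jv-P^*v)+(u_\mu,v)-(Ju_\mu,Jv)=O\bigl(\delta\|F\|\,\|v\|_\mu\bigr)\qquad\forall v\in\cV.
\]
Thus $\|u_\mu-u^0\|_\mu\le C\delta\|F\|,$ and (\ref{mass}) gives $\|Ju_\mu-P^*u^0\|\le C\delta\|F\|.$ Together with (\ref{res_J}), this proves (\ref{res_est}). \qed

\subsection{Eigenvalues and waves: Theorem \ref{thm_spec}}
\label{spec_sec}

\noindent{\bf Proof of (\ref{eig_est}).} The kernels of $\cA$ and $\cK$ have the same dimension, so we may assume that $\mu:=\lambda_k^0>0.$ The $k$-th largest eigenvalue of ${\mathcal R}_\mu$ is the $k$-th max-min value over $\cV$ of the quotient
\[
\frac{\|Jv\|^2}{\mu^{-1}a(v,v)+\|Jv\|^2}.
\]
By (\ref{mass}), this quotient differs by $O(\delta^2)$ from $\|v\|^2/\|v\|_\mu^2,$ whose $k$-th max-min value is $(1+\lambda_k^0/\mu)^{-1}=1/2.$ The $k$-th largest eigenvalue of $(\mu^{-1}\cA+1)^{-1}$ is $\lambda_k^0/(\lambda_k+\lambda_k^0).$ It follows from (\ref{res_J}) that
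\begin{equation}
\frac{|\lambda_k-\lambda_k^0|}{2(\lambda_k+\lambda_k^0)}=\biggl|\frac{\lambda_k^0}{\lambda_k+\lambda_k^0}-\frac12\biggr|\le C(\delta^\kappa+\delta^2).
\label{eig_fin}
\end{equation}

\noindent{\bf Proof of (\ref{wave_est}).} Put ${\mathcal X}=\sqrt{\cA/\mu},$ ${\mathcal X}_0=\sqrt{\cK/\mu},$ ${\mathcal G}=(1+{\mathcal X})^{-1},$ ${\mathcal G}_0=(1+{\mathcal X}_0)^{-1},$ and ${\mathcal D}={\mathcal G}P^*-P^*{\mathcal G}_0.$ We use the formula
\[
\frac1{1+\sqrt\lambda}=\frac1\pi\int_0^\infty\bigl(r^{-1}\lambda+1\bigr)^{-1}\frac{dr}{\sqrt r\,(1+r)},\qquad\lambda\ge0.
\]
Apply (\ref{res_est}) with $r\mu$ in place of $\mu.$ Since $PP^*=1+O(h^2)$ and $\delta(r\mu)\le(1+r)^{1/4}\delta(\mu),$ integration gives $\|{\mathcal D}\|\le C\delta(\mu)^\kappa.$ Next, in the strong sense,
\[
\frac{d}{dr}\Bigl({\rm e}^{{\rm i}(t-r){\mathcal X}}\,{\mathcal G}P^*{\mathcal G}_0\,{\rm e}^{{\rm i}r{\mathcal X}_0}\Bigr)={\rm i}\,{\rm e}^{{\rm i}(t-r){\mathcal X}}\,{\mathcal D}\,{\rm e}^{{\rm i}r{\mathcal X}_0}.
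\]
Integrating from $0$ to $t$ and using ${\mathcal G}P^*{\mathcal G}_0=P^*{\mathcal G}_0^2+{\mathcal D}{\mathcal G}_0,$ we obtain
\[
\bigl\|\bigl({\rm e}^{{\rm i}t{\mathcal X}}P^*-P^*{\rm e}^{{\rm i}t{\mathcal X}_0}\bigr){\mathcal G}_0^2\bigr\|\le(2+|t|)\|{\mathcal D}\|.
\]
Setting $t=\sqrt\mu\,\tau$ and noting that $(1+{\mathcal X}_0)^2(1+{\mathcal X}_0^2)^{-1}$ has norm at most $2$ completes the proof. \qed

\section{The case of an isotropic elasticity tensor: Theorem \ref{thm_iso}}
\label{isotropic}

Put $\vartheta=\lambda_{\rm L}/(\lambda_{\rm L}+2\mu_{\rm L})$ and ${\mathcal C}\xi=2\mu_{\rm L}(\xi+\vartheta(\tr\xi)\Pi)$ for tangential symmetric matrices $\xi.$ The cell problem is solved explicitly: $Nm$ is parallel to $n,$ and
\[
\Xi m=\iota m-\vartheta\tr(\iota m)\,n\otimes n,\qquad\Sigma m={\mathcal C}\iota m.
\]
Consequently,
\begin{equation}
a(u,v)=\int_S\Bigl({\mathcal C}\gamma(u):\gamma(v)+\frac{h^2}{12}{\mathcal C}\rho(u):\rho(v)\Bigr).
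\label{koiter}
\end{equation}

\subsection{An identity for the error}

In both parts of the theorem $\Gamma=\partial S,$ and (\ref{reg}) holds. Let $\sigma_0={\mathcal C}\iota e,$ and define the residual
\[
{\rm Res}(V)=(\sigma_0,E(V))-(F,V),\qquad V\in H^1_\Gamma.
\]
If $V=Jv+W$ with $v\in\cV,$ then (\ref{KL}) and (\ref{2d}) give
\begin{equation}
{\rm Res}(V)=(\sigma_0,E(W))-(F,W)+O\bigl(h\|e\|\,\|e(v)\|\bigr).
\label{res_split}
\end{equation}
As $\sigma_0n=0,$ the product $\sigma_0:E(W)$ contains only tangential derivatives of $W.$ Since $W$ vanishes on the lateral boundary, integration by parts on $S$ yields $|(\sigma_0,E(W))|\le C\|e\|_{H^1}\|W\|.$ Lemma \ref{lem_dec} and (\ref{reg}) now show that $|{\rm Res}(V)|\le C\delta M\|E(V)\|.$

For $V=\fU$ we use (\ref{res_split}) with $v=u$ and $W=hN^h\fm.$ This $W$ is parallel to $n,$ so $|\sigma_0:E(W)|\le C|e||W|.$ Hence, by (\ref{trivial}), $|{\rm Res}(\fU)|\le Ch\|e\|(\|e\|+\|F\|)\le C\delta^2M^2.$

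Finally, define ${\mathcal E}\ge0$ by
\[
{\mathcal E}^2=\bigl(A(E(U)-\Xi e),\,E(U)-\Xi e\bigr)=(F,U)-2(\sigma_0,E(U))+a(u,u)+O(hM^2).
\]
Since $(\sigma_0,E(U))=(F,U)+{\rm Res}(\fU)+{\rm Res}(U-\fU),$ we obtain
\begin{equation}
a(u,u)-(F,U)={\mathcal E}^2+O\bigl(\delta^2M^2+\delta M\|E(U-\fU)\|\bigr).
\label{identity}
\end{equation}

\subsection{Closed shells}

If $\partial S=\emptyset,$ then $\beta_0=0,$ and (\ref{apost}) gives $\|E(U-\fU)\|\le C\delta M.$ As $\Xi$ is bounded, (\ref{pq})--(\ref{r_est}) give $\|E(\fU)-\Xi e\|\le C\delta M.$ Thus ${\mathcal E}\le C\delta M,$ and (\ref{identity}) proves (\ref{static_est}) with $\kappa=2.$ The derivation of (\ref{res_J}) and (\ref{eig_fin}) from (\ref{static_est}) is valid for this value of $\kappa.$ This proves part (a).

\subsection{Clamped shells: the lower bound}

In this subsection $\Lambda=1+\mu$ and $l=h/\delta,$ so that $h^2l^{-4}=\Lambda$ and $l\le\sqrt h.$ Near $\partial S$ we put $\nu=\nabla d.$

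\medskip
\noindent{\it Step 1. Choice of the load.} Since ${\mathcal C}$ is positive definite, there is a smooth tangential field ${\mathsf c}$ near $\partial S$ such that
\begin{equation}
{\mathcal C}\bigl(b+\sym({\mathsf c}\otimes\nu)\bigr)\nu=0.
\label{acoustic}
\end{equation}
Fix $\psi\in C_0^\infty([0,1))$ with $\psi(t)=t^3/6$ near zero, and define
\[
u=l^{-1/2}\bigl(\psi'(d/l)\,n+l\,\psi(d/l)\,{\mathsf c}\bigr).
\]
This is a smooth element of $\cV,$ and $\|u\|_{H^k}\le Cl^{-k}$ for $0\le k\le4.$ As $\Gamma=\partial S,$ it lies in the domain of $\cK.$ Put $f=\cK u.$ The bending part of $f$ has norm at most $Ch^2l^{-4}=C\Lambda.$ The membrane part is $-{\rm div}\,{\mathcal C}\gamma(u),$ where
\[
\gamma(u)=l^{-1/2}\Bigl(\psi'(d/l)\bigl(b+\sym({\mathsf c}\otimes\nu)\bigr)+l\,\psi(d/l)\gamma({\mathsf c})\Bigr).
\]
The term of order $l^{-3/2}$ in the divergence vanishes by (\ref{acoustic}), so the membrane part is bounded in $L^2.$ Thus $\|f\|\le C\Lambda.$ Since $PJv=v,$ the field $u$ solves (\ref{2d}) with $F=P^*f.$ We have $M^2\le C\Lambda,$ and (\ref{static_est}) gives $\|E(U)\|^2\le C\Lambda.$

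\medskip
\noindent{\it Step 2. The boundary layer.} The strain $\Xi e$ prescribes a change of thickness at the edge, which the clamping forbids. We detect this by a self-equilibrated stress. Take $\chi\in C_0^\infty([0,1))$ with $\chi'(0)=-1,$ and an odd function $q\in C_0^\infty(I)$ with $\int_Isq\,ds=1.$ Set
\[
\sigma_1=\chi(d/h)q''(s)\,\nu\otimes\nu-\chi'(d/h)q'(s)(\nu\otimes n+n\otimes\nu)+\chi''(d/h)q(s)\,n\otimes n.
\]
This field is supported in $(S_h)^h$ and vanishes near the faces of the shell. The terms of order $h^{-1}$ in its divergence cancel, so $\|\sigma_1\|+\|{\rm div}\,\sigma_1\|\le Ch^{1/2}.$ By (\ref{korn3}) on clamped patches, $\|U\|_{S_h}\le Ch\|E(U)\|.$ Integration by parts therefore gives
\[
|(\sigma_1,E(U))|\le Ch^{3/2}\Lambda^{1/2}.
\]
On the other hand, $\iota e$ is affine in $s,$ so the term with $q''$ integrates to zero in $s,$ and
\[
(\sigma_1,\Xi e)=\vartheta h\int_S\chi''(d/h)\tr\rho(u)+O\bigl(h^{3/2}\Lambda^{1/2}\bigr).
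\]
For small $\delta=h/l$ one has $\tr\rho(u)=l^{-5/2}(1+O(l))$ in $S_h.$ Hence the first term on the right equals $\vartheta h^2l^{-5/2}(|\partial S|+O(l)).$ Since $h^2l^{-5/2}=(h\delta\Lambda)^{1/2}$ and $\vartheta\ne0,$ we conclude that
\[
{\mathcal E}\ge ch^{-1/2}\bigl|(\sigma_1,E(U)-\Xi e)\bigr|\ge\bigl(c\delta^{1/2}-Ch\bigr)\Lambda^{1/2}.
\]
By (\ref{static_est}), the remainder in (\ref{identity}) is $O(\delta^{3/2}\Lambda).$ So, for small $\delta,$
\begin{equation}
a(u,u)-(F,U)\ge c\delta\Lambda,
\label{gap}
\end{equation}
which is the first claim of part (b).

\medskip
\noindent{\it Step 3. The resolvent.} Let $\mu\ge1$ and $f_1=f+\mu u,$ so that $\|f_1\|\le C\mu$ and $(f_1,(\cK+\mu)^{-1}f_1)=a(u,u)+\mu\|u\|^2.$ By the variational principle,
\begin{align*}
\bigl(P^*f_1,(\cA+\mu)^{-1}P^*f_1\bigr)&=\max_{V\in H^1_\Gamma}\Bigl\{2(F,V)-\bigl(AE(V),E(V)\bigr)+\mu\bigl(2(P^*u,V)-\|V\|^2\bigr)\Bigr\}\\
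&\le(F,U)+\mu\|P^*u\|^2\le(F,U)+\mu\|u\|^2+Ch^2\mu.
\end{align*}
By (\ref{gap}), the two quadratic forms differ at $f_1$ by at least $c\delta\mu.$ Multiplying by $\mu/\|f_1\|^2$ gives (\ref{lower}). Since $PP^*=1+O(h^2),$ the same lower bound, with a smaller constant, holds for the left-hand side of (\ref{res_est}). \qed

\section{Concluding remarks}

\noindent 1. Theorem \ref{thm_iso}(b) shows that (\ref{res_est}) with $\kappa=1$ is order-sharp for $1\le\mu\ll h^{-2},$ and hence so is the uniform bound $h^{1/2}$ on the interval $0<\mu\le1.$ We do not claim sharpness for individual eigenvalues, or for each $\mu\ll1.$ Particular geometries can do better in that range, as the infinite plate of \cite{CV} shows. For non-regular edges our exponent $\kappa$ comes from Gehring's lemma and is not explicit.

\medskip
\noindent 2. By (\ref{eig_est}), the leading-order asymptotics of the lowest frequency of any shell is the same as for $\cK.$ In particular, a proof of the laws proposed in \cite{CDFY1}, \cite{CDFY2} for Koiter's model establishes them for the Lam\'{e} system as well.

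\medskip
\noindent 3. Periods $\varepsilon\gg h$ are not covered here. Formula (\ref{pert}) suggests that the plate tensor remains the right one as long as $\varepsilon\ll\sqrt h,$ and that curvature enters the cell problem when $\varepsilon\sim\sqrt h.$ We have not proved this.

\end{document}
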